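\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Elliptic estimates beyond Dini mean oscillation]{Sharp conditions for $C^1$ regularity up to the boundary beyond Dini mean oscillation}
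\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Escauriaza, and Kim proved that solutions of the Dirichlet problem for elliptic equations in divergence form are $C^1$ up to the boundary if the coefficients have Dini mean oscillation. We show that a \emph{square} Dini condition on the $L^2$ mean oscillation is enough, provided that a weak oscillation, measured against H\"older test functions, is Dini. The boundary need only be of class $B^1_{\infty,1}$. Both conditions on the coefficients are sharp; in particular, coefficients in $B^0_{\infty,1}$ may have non-Lipschitz solutions. In the whole square Dini range, for the coefficients and the boundary alike, we give an explicit necessary and sufficient condition for $C^1$ regularity. We also prove a $C^2$ theorem for equations in non-divergence form, and we remove the logarithmic hypotheses from the weak type-$(1,1)$ estimate for the gradient.
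\end{abstract}
\maketitle

\section{Introduction and main results}

Throughout, $\Omega\subset\bR^n$, $n\ge2$, is a bounded Lipschitz domain and repeated indices are summed. We study the operators
\[
Lu=D_i(a^{ij}D_ju+b^iu)+c^iD_iu+du,\qquad \cL u=a^{ij}D_{ij}u+b^iD_iu+cu .
\]
The real matrix $\bA=(a^{ij})$, which is symmetric in the case of $\cL$, always satisfies
\begin{equation}\label{ell}
\lambda\abs\xi^2\le \bA(x)\xi\cdot\xi,\qquad \abs{\bA(x)}\le\Lambda
\end{equation}
with positive constants $\lambda$ and $\Lambda$.

For $x\in\overline\Omega$ and $r>0$, let $\Omega(x,r)=\Omega\cap B(x,r)$, and let $\bar g$ be the mean of $g$ over this set. We measure the oscillation of $g$ in three ways:
\begin{gather*}
\omega_g(x,r)=\fint_{\Omega(x,r)}\abs{g-\bar g},\qquad
\mu_g(x,r)=\Big(\fint_{\Omega(x,r)}\abs{g-\bar g}^2\Big)^{1/2},\\
\sigma_g(x,r)=\sup_\psi\Big|\int_\Omega g\psi\Big| .
\end{gather*}
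The supremum runs over the \emph{test functions at $(x,r)$}, that is, the $\psi\in C(\overline\Omega)$ with
\[
\psi=0\ \text{ outside }B(x,r),\qquad \int_\Omega\psi=0,\qquad \norm\psi_{L^\infty}+r^{1/2}[\psi]_{C^{1/2}}\le r^{-n}.
\]
We write $\omega_g(r)$, $\mu_g(r)$, $\sigma_g(r)$ for the suprema over $x$. Clearly $\sigma_g\le C\omega_g\le C\mu_g$. The \emph{weak oscillation} $\sigma_g$ can be much smaller than $\omega_g$, because it barely sees oscillations at scales far below $r$. A function $\theta\ge0$ is \emph{Dini} if $\int_0^1\theta(r)\,dr/r<\infty$, and \emph{square Dini} if $\theta^2$ is Dini. One says that $g$ has Dini mean oscillation, $g\in\mathrm{DMO}$, if $\omega_g$ is Dini.

Answering a question of Li \cite{Li}, Dong and Kim \cite{DK} proved interior $C^1$ and $C^2$ regularity for DMO coefficients. Dong, Escauriaza, and Kim \cite{DEK} carried this to the boundary of $C^{1,Dini}$ and $C^{2,Dini}$ domains. Later work keeps the DMO hypothesis and treats, among other things, other boundary conditions \cite{DLK} and degenerate equations and $C^{k,\mathrm{DMO}}$ domains \cite{DJV}. Slightly outside DMO the gradient still lies in BMO \cite{Ng}, but it may be unbounded \cite{JMV,Ng}.

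In another direction, Maz'ya and McOwen \cite{MM1} assume that $\bA$ has a square Dini modulus of \emph{continuity} at a point. They deduce differentiability there from stability properties of an associated system of ordinary differential equations. See \cite{KM,MM2} for boundary points, and \cite{MM3} for $C^1$ regularity and converse results for special coefficients with an isolated singularity.

We now describe our results.

\begin{definition}
$X(\Omega)$ is the set of $g\in L^2(\Omega)$ such that
\[
\int_0^1\frac{\sigma_g(r)+\mu_g(r)^2}{r}\,dr<\infty .
\]
For $m,\nu\in\{1,2\}$ we write $\partial\Omega\in\cB^m_\nu$ if near each boundary point, in suitable Cartesian coordinates $x=(x',x^n)$, the domain is $\{x^n>\gamma(x')\}$, where $\gamma\in C^m_c(\bR^{n-1})$ and $(\sigma_{D^m\gamma})^\nu$ is Dini. Here $\sigma$ is computed in $\bR^{n-1}$.
\end{definition}

The space $X(\Omega)$ is an algebra, and $\mathrm{DMO}\subset X(\Omega)\subset C(\overline\Omega)$; see Lemma~\ref{lem-X}. Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley projections. For a bounded function on $\bR^n$, the modulus $\sigma_g$ is Dini exactly when $\sum_j\norm{\Delta_jg}_\infty<\infty$, that is, when $g\in B^0_{\infty,1}$; see Lemma~\ref{lem-LP}. Thus $\cB^m_1$ consists of the $B^m_{\infty,1}$ boundaries. It contains all boundaries with $D^m\gamma\in\mathrm{DMO}$, and in particular the $C^{m,Dini}$ ones.

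\begin{theorem}\label{thm-d}
Assume that $\partial\Omega\in\cB^1_1$, that $\bA,\vec b,\vec g\in X(\Omega)$, and that $\vec c,d,f\in L^q(\Omega)$ for some $q>n$. If $u\in W^{1,2}_0(\Omega)$ is a weak solution of $Lu=\dv\vec g+f$, then $Du\in X(\Omega)$. In particular, $u\in C^1(\overline\Omega)$.
\end{theorem}

\begin{theorem}\label{thm-nd}
Assume that $\partial\Omega\in\cB^2_1$ and $\bA,\vec b,c,g\in X(\Omega)$. If $u\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ satisfies $\cL u=g$, then $D^2u\in X(\Omega)$. In particular, $u\in C^2(\overline\Omega)$.
\end{theorem}

These theorems contain the $C^1$ and $C^2$ theorems of \cite{DEK}, and they place the top derivatives in the same class as the data. For an example, take
\begin{equation}\label{lac}
h_\alpha(x)=\sum_{i=1}^n\sum_{j=1}^\infty j^{-\alpha}\cos(2^jx^i),\qquad\alpha>1 .
\end{equation}
If $\alpha\le3/2$, then $h_\alpha$ is not in DMO on any open set and is not square Dini continuous at the origin. Yet $h_\alpha\in X(\Omega)$ for every $\alpha>1$, which is the whole range in which the series is bounded. See Remark~\ref{rmk-lac}.

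One might hope that $\bA\in B^0_{\infty,1}$ alone is enough. This is false, and neither of the two conditions defining $X$ can be relaxed. Call a symmetric, uniformly continuous $\bA$ on $\bR^n$ satisfying \eqref{ell} \emph{irregular} if there is a compactly supported $u\in W^{1,2}(\bR^n)$ with $\dv(\bA Du)\in L^\infty$ and $Du\notin L^\infty$.

\begin{theorem}\label{thm-sharp}
\begin{enumerate}[\upshape(i)]
\item Let $(\ell_j)_{j\ge0}$ be bounded and positive, with $2^{-1/2}\le\ell_{j+1}/\ell_j\le2^{1/2}$. An irregular $\bA$ with $\norm{\Delta_j\bA}_\infty=O(\ell_j)$ exists if and only if $\sum_j(\ell_j+j\ell_j^2)=\infty$. If $\sum_j\ell_j=\infty$, it can be chosen with $\mu_\bA$ square Dini.
\item Let $\varrho$ be positive and nondecreasing on $(0,1]$, with $\varrho(0+)=0$ and $r^{-1/2}\varrho(r)$ nonincreasing. An irregular $\bA\in B^0_{\infty,1}$ with modulus of continuity $O(\varrho)$ exists if and only if $\varrho$ is not square Dini.
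\end{enumerate}
\end{theorem}

An individual operator may still be regular because of cancellation between scales. Our next theorem decides exactly when this happens, under square Dini hypotheses only. Its statement needs some notation.

\smallskip\noindent\emph{Charts.}
Fix a nonnegative smooth $\vartheta$ of integral one, compactly supported in the unit ball of $\bR^{n-1}$. Near a boundary point $(0,\gamma(0))$ we use the classical regularized flattening
\begin{equation}\label{Psi}
\Psi(y)=\Big(y',\ (1+\norm{D\gamma}_\infty)\,y^n+\int\gamma(y'+y^nz)\,\vartheta(z)\,dz\Big),\qquad y\in\overline{\bR^n_+}.
\end{equation}
We put $U=B^+(0,2R)$ and $K=\overline{B^+(0,R)}$, where $R$ is small and $B^+=B\cap\bR^n_+$. Near an interior point, $\Psi$ is a translation, $U=B(y_0,2R)\subset\subset\bR^n_+$, and $K=\overline{B(y_0,R)}$. Fix finitely many charts $(\Psi,U,K)$ such that the relative interiors of the sets $\Psi(K)$ cover $\overline\Omega$. In a chart, the equation $\dv(\bA Du)=\dv\vec g$ becomes $\dv(\tilde\bA D\tilde u)=\dv\tilde{\vec g}$, where $\tilde u=u\circ\Psi$ and
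\begin{equation}\label{transf}
\tilde\bA=Q\,(\bA\circ\Psi)\,(D\Psi)^{-\mathsf T},\qquad \tilde{\vec g}=Q\,(\vec g\circ\Psi),\qquad Q=(\det D\Psi)(D\Psi)^{-1}.
\end{equation}

\smallskip\noindent\emph{Cells.}
A \emph{cell} $E$ is either a ball $B(z,\rho)\subset\bR^n_+$ or a half ball $B^+(z,\rho)$ with $z^n=0$. We write $tE$ for the concentric dilate and $\eta_E(y)=\eta((y-z)/\rho)$. Here $\eta\in C_c^\infty(B(0,\frac34))$ is a fixed radial function with $0\le\eta\le1$ and $\eta=1$ on $B(0,\frac12)$. For $x\in\overline{\bR^n_+}$, let
\[
E_k(x)=\begin{cases}B(x,2^{-k})&\text{if }x^n\ge2^{1-k},\\ B^+((x',0),2^{2-k})&\text{otherwise.}\end{cases}
\]
Fix $k_*$ such that $2E_k(x)\subset U$ for all $x\in K$ and $k\ge k_*$.

\smallskip\noindent\emph{Transfer matrices.}
Let $S$ be a constant elliptic matrix. If $E$ is a ball, let $G^S$ be the fundamental solution of $S^{ij}D_{ij}$ and $V_E=\bR^n$. If $E$ is a half ball, let $G^S$ be the Dirichlet Green function of $\bR^n_+$ and $V_E=\bR\vec e_n$. In both cases $S^{ij}D_{ij}G^S(x,\cdot)=\delta_x$. Let $\Pi_E$ be the orthogonal projection onto $V_E$, and let $\Gamma^S_E(y)=D_xG^S(z,y)$. With $S=\fint_E\tilde\bA$, define
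\[
Z_E=(\eta_E-\eta_{E/2})\,\Gamma_E^S,\qquad R(E)^{ij}=\int_E\tilde a^{lj}D_lZ_E^i,\qquad T(E)=(I+R(E))\,\Pi_E .
\]
Thus $R(E)$ is one dyadic piece of an explicit singular integral of the coefficients. Finally, for $k>j\ge k_*$, let
\[
M_{k,j}(x)=T(E_{k-1}(x))\cdots T(E_{j+1}(x))\,T(E_j(x)),\qquad M_{j,j}(x)=I .
\]

\begin{theorem}\label{thm-iff}
Assume that $\partial\Omega\in\cB^1_2$ and that $\mu_\bA$ is square Dini; $\bA$ need not be continuous. Let $u_{\vec g}\in W^{1,2}_0(\Omega)$ denote the solution of $\dv(\bA Du)=\dv\vec g$.
\begin{enumerate}[\upshape(i)]
\item $Du_{\vec g}\in L^\infty(\Omega)$ for every $\vec g\in\mathrm{DMO}$ if and only if, in each chart,
\begin{equation}\label{stab}
\sup\{\norm{M_{k,j}(x)}: x\in K,\ k\ge j\ge k_*\}<\infty .
\end{equation}
\item $u_{\vec g}\in C^1(\overline\Omega)$ for every $\vec g\in\mathrm{DMO}$ if and only if, in each chart, \eqref{stab} holds and, for every $j\ge k_*$, the sequence $M_{k,j}$ converges uniformly on $K$ as $k\to\infty$.
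\end{enumerate}
\end{theorem}

The products $M_{k,j}$ are discrete counterparts of the dynamical system in \cite{MM1}, to which the idea of such a criterion is due. Theorem~\ref{thm-iff} requires only mean oscillation, is uniform up to the boundary, and includes necessity. The square Dini hypothesis on $\bA$ cannot be dropped; see Remark~\ref{rmk-range}.

Lastly, the weak type-$(1,1)$ estimate for $Du$ is proved in \cite{DEK} when $\omega_\bA(r)$ and the modulus of continuity of $D\gamma$ are $O((\ln r)^{-2})$. The same hypothesis on $\bA$ appears in the recent paper \cite{SWW}. We show that these hypotheses are not needed.

\begin{theorem}\label{thm-weak}
Assume that $\partial\Omega\in\cB^1_1$ and $\bA\in X(\Omega)$. There is $C=C(\bA,\Omega)$ such that, for every $\vec f\in L^2(\Omega)$, the solution $u\in W^{1,2}_0(\Omega)$ of $\dv(\bA Du)=\dv\vec f$ satisfies
\[
\abs{\{x\in\Omega:\abs{Du(x)}>t\}}\le\frac Ct\int_\Omega\abs{\vec f}\qquad\text{for all }t>0 .
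\]
\end{theorem}

Our proofs use Campanato's iteration, but we approximate $u$ in $L^1$ instead of approximating its top derivatives. In this weaker norm, a duality argument of Aubin--Nitsche type shows that freezing the coefficients costs only $\sigma_\bA+\mu_\bA^2$. Deducing Lipschitz bounds from an approximation of $u$ at every scale is a familiar device in homogenization \cite{AS,Sh}; see \cite{NWXZ} for a version with non-monotone Dini errors.

Besov conditions have appeared in this subject before. Koch and Sickel \cite{KS} relate multipliers of $B^0_{\infty,1}$ to elliptic regularity. Taylor \cite{Ta} develops a calculus for functions with $\norm{\Delta_jg}_\infty=O(\ell_j)$, where $\ell_j$ is decreasing, and we claim no novelty for interior regularity in that special case. Pointwise boundary Lipschitz bounds under a Dini flatness condition close to $\cB^1_1$ can be found in \cite{LWZ}.

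Section~\ref{sec2} contains the proofs of Theorems~\ref{thm-d}, \ref{thm-nd}, and \ref{thm-iff}. Theorem~\ref{thm-weak} is proved in Section~\ref{sec3} and Theorem~\ref{thm-sharp} in Section~\ref{sec4}. The appendix compares our moduli with Littlewood--Paley norms. We do not treat the double divergence form equations that are also studied in \cite{DEK}.

\section{Proof of Theorems \ref{thm-d}, \ref{thm-nd}, and \ref{thm-iff}}\label{sec2}

The notation $a\lesssim b$ means $a\le Cb$, with $C$ independent of the point and the scale. In a chart, the moduli are computed with $\bR^n_+$ in place of $\Omega$. For a cell with center $z$ and radius $\rho$ we write $\mu_g(E)=\mu_g(z,\rho)$ and $\sigma_g(E)=\sigma_g(z,\rho)$. The \emph{flat part} of $B^+(z,\rho)$ is $B(z,\rho)\cap\{y^n=0\}$, and that of a ball is empty. Let $U'$ be the union of $U$ and its flat part. We write $g\in X_{loc}(U')$ if, for each compact $K'\subset U'$, the supremum over $x\in K'$ of $\sigma_g(x,r)+\mu_g(x,r)^2$ is Dini near $r=0$.

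Each of our moduli satisfies $\theta(x,r)\lesssim\theta(x,t)$ for $r\le t\le2r$. Hence Dini conditions are equivalent to summability over dyadic radii, and a square Dini modulus tends to zero.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem-X}
We have $\mathrm{DMO}\subset X(\Omega)\subset C(\overline\Omega)$. For bounded $f$ and $g$, at every $(x,r)$,
\begin{equation}\label{prod}
\mu_{fg}\lesssim\norm f_\infty\mu_g+\norm g_\infty\mu_f,\qquad
\sigma_{fg}\lesssim\norm f_\infty\sigma_g+\norm g_\infty\sigma_f+\mu_f\mu_g .
\end{equation}
In particular, $X(\Omega)$ is an algebra.
\end{lemma}

\begin{proof}
Let $\phi_{x,r}$ be the multiple of $\eta((\cdot-x)/r)$ whose integral over $\Omega$ is one. The functions $g_r(x)=\int_\Omega g\phi_{x,r}$ are continuous on $\overline\Omega$, tend to $g$ a.e., and satisfy $\abs{g_r-g_{r/2}}\lesssim\sigma_g(r)$. So $g\in C(\overline\Omega)$ whenever $\sigma_g$ is Dini. If $g\in\mathrm{DMO}$, then $\sigma_g\lesssim\omega_g$ is Dini, $g$ is bounded, and
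\begin{equation}\label{muom}
\mu_g^2\le2\norm g_\infty\,\omega_g .
\end{equation}
Thus $g\in X(\Omega)$. Finally, \eqref{prod} follows from
\[
fg-\bar f\bar g=\bar f(g-\bar g)+\bar g(f-\bar f)+(f-\bar f)(g-\bar g).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-flat}
Let $\partial\Omega\in\cB^m_\nu$. The map \eqref{Psi} is a bi-Lipschitz $C^m$ diffeomorphism of $\overline{\bR^n_+}$ onto $\{x^n\ge\gamma(x')\}$. If $\Phi=\Psi^{-1}$, then $(\mu_{D^m\Psi})^\nu$ and $(\mu_{D^m\Phi})^\nu$ are Dini. If $\nu=1$, a bounded function $g$ belongs to $X(\Omega)$ if and only if $g\circ\Psi\in X_{loc}(U')$ in every chart.
\end{lemma}

\begin{proof}
The first assertion holds because $\Psi(y',0)=(y',\gamma(y'))$ and $D_n\Psi^n\ge1$. Let $h=D^m\Psi$ and $\beta=\sigma_{D^m\gamma}$. Up to additive constants, the entries of $h$ are finite sums of terms
\[
\int D^m\gamma(z)\,(y^n)^{1-n}\chi\big((z-y')/y^n\big)\,dz,
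\]
with $\chi$ smooth and supported in the unit ball. The integral of such a kernel does not depend on $y$, so its $y$-derivatives have integral zero. Hence $\abs{Dh(y)}\lesssim\beta(y^n)/y^n$.

If $x^n\ge2r$, it follows that $\mu_h(x,r)\lesssim r\sup_{t\ge r}\beta(t)/t\lesssim r\int_r^\infty\beta(t)t^{-2}\,dt$. If $x^n<2r$, then for $y\in B^+(x,r)$,
\[
\abs{h(y)-h(x',3r)}\lesssim\beta(3r)+\int_{y^n}^{3r}\beta(t)\,\frac{dt}t .
\]
The set $\{y^n<t\}$ has relative measure $O(t/r)$ in $B^+(x,r)$. Using Minkowski's inequality, we obtain in both cases
\[
\mu_h(x,r)\lesssim\int_0^\infty\min\Big(\frac tr,\frac rt\Big)^{1/2}\beta(t)\,\frac{dt}t .
\]
Since $\beta$ is bounded, Young's inequality for the measure $dt/t$ shows that $\mu_h^\nu$ is Dini. A change of variables gives
\begin{equation}\label{comp1}
\mu_{g\circ\Psi}(y,r)\lesssim\mu_g(\Psi(y),Cr),
\end{equation}
and likewise for $\Phi$. Since $(D^m\Phi)\circ\Psi$ is a Lipschitz function of $(D\Psi,D^m\Psi)$, the assertion about $D^m\Phi$ follows.

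Let $\psi$ be a test function at $(y,r)$, with $r$ small. Let $J=\det D\Psi$, and let $\bar J\ge1$ be its mean over $B^+(y,r)$. Then
\[
\bar J\int(g\circ\Psi)\,\psi=\int g\,(\psi\circ\Phi)+O\big(\norm g_\infty\mu_J(y,r)\big),
\]
and $\theta:=\int\psi\circ\Phi=\int(J-\bar J)\psi=O(\mu_J(y,r))$. The function $\psi\circ\Phi-\theta\phi_{\Psi(y),r}$ is a bounded multiple of a test function at $(\Psi(y),Cr)$. Therefore
\begin{equation}\label{comp2}
\sigma_{g\circ\Psi}(y,r)\lesssim\sigma_g(\Psi(y),Cr)+\norm g_\infty\,\mu_J(y,r),
\end{equation}
and likewise for $\Phi$. When $\nu=1$, the moduli $\mu$ of both Jacobians are Dini. So \eqref{comp1} and \eqref{comp2} give the last assertion.
\end{proof}

From now on, $m=1$ refers to the divergence case and $m=2$ to the non-divergence case. For a cell $E$, let $\cP(E)$ be the space of polynomials of degree at most $m$ that vanish on the flat part of $E$.

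\begin{lemma}\label{lem-const}
Let $E$ be a cell of radius one and $S$ a constant matrix satisfying \eqref{ell}. Suppose that $w\in W^{1,2}(E)$ vanishes on the flat part and that
\[
S^{ij}D_{ij}w=c_0+H\quad\text{in }E,
\]
where $H\in W^{-1,2}(E)$, $c_0$ is a constant, and $c_0=0$ if $m=1$. Let $\norm H_*$ be the supremum of $\abs{\langle H,\zeta\rangle}$ over all $\zeta$ with $\norm\zeta_{C^{1,1/2}(\overline E)}\le1$ that vanish on the flat part and in $E\setminus\frac34E$. Then, for $0<\kappa\le\frac14$,
\[
\inf_{P\in\cP(E)}\kappa^{-m}\fint_{\kappa E}\abs{w-P}\le C\kappa\fint_E\abs w+C\kappa^{-n-m}\norm H_*,\qquad C=C(n,\lambda,\Lambda).
\]
\end{lemma}

\begin{proof}
Fix a smooth domain $\cD$ with $\frac34E\subset\cD\subset E$, and let $w_1\in W^{1,2}_0(\cD)$ solve $S^{ij}D_{ij}w_1=\eta_EH$. Let $\zeta\in W^{1,2}_0(\cD)$ solve $S^{ij}D_{ij}\zeta=\operatorname{sgn}w_1$. The $W^{2,2n}$ estimate gives $\norm\zeta_{C^{1,1/2}(\overline\cD)}\lesssim1$. Hence
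\[
\norm{w_1}_{L^1(\cD)}=\langle H,\eta_E\zeta\rangle\lesssim\norm H_* .
\]
The function $v=w-w_1$ solves $S^{ij}D_{ij}v=c_0$ in $\frac12E$ and vanishes on the flat part. Testing with a bump function gives $\abs{c_0}\lesssim\norm v_{L^1(\frac12E)}$. The classical estimates for constant coefficients then yield
\[
\norm{D^{m+1}v}_{L^\infty(\frac14E)}\lesssim\norm v_{L^1(\frac12E)}\lesssim\norm w_{L^1(E)}+\norm H_* .
\]
The Taylor polynomial $P$ of $v$ of degree $m$ at the center belongs to $\cP(E)$. Writing $w-P=(v-P)+w_1$ gives the result.
\end{proof}

\subsection{The decay estimate}
In this subsection $u\in W^{m,2}$ vanishes on the flat part of the set under consideration and solves
\begin{equation}\label{model}
\dv(\bA Du)=\dv g\quad(m=1),\qquad\text{or}\qquad\tr(\bA D^2u)=g\quad(m=2).
\end{equation}
Here $g\in L^2$ is vector valued if $m=1$. If $m=2$, we assume that $\bA$ is uniformly continuous, and constants may depend on its modulus of continuity. For a cell $E$ of radius $\rho\le1$, set
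\[
s(E)=\min_{P\in\cP(E)}\rho^{-m}\fint_E\abs{u-P}.
\]
Choose a minimizer $P_E$ and let $p=p(E)=D^mP_E$. Put $F=g-\bA p$ if $m=1$ and $F=g-\tr(\bA p)$ if $m=2$, and define
\[
e(E)=\sigma_F(E)+\mu_\bA(E)\,\mu_F(E).
\]

\begin{lemma}\label{lem-step}
There are an integer $N\ge2$ and constants $\varepsilon_0,C>0$ such that, whenever $\mu_\bA(E)\le\varepsilon_0$,
\begin{gather}
\Big(\fint_{\frac34E}\abs{D^mu-p}^2\Big)^{1/2}\le C\big(s(E)+\mu_F(E)\big),\label{cacc}\\
s(2^{-N}E)\le2^{-N/2}s(E)+Ce(E).\label{step}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, assume $\rho=1$. We omit the argument $E$. Let $w=u-P_E$ and $S=\fint_E\bA$. Then $w$ solves \eqref{model} with $F$ in place of $g$. Below, $\zeta$ is as in the definition of $\norm\cdot_*$.

Let $m=1$. The solution in $W^{1,2}_0(E)$ of the equation satisfied by $w$ has norm $O(\mu_F)$. Subtract it from $w$ and apply Caccioppoli's inequality and the local $L^1$--$L^\infty$ estimate to the difference. This gives \eqref{cacc}. Next,
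\[
S^{ij}D_{ij}w=H:=\dv\big(F-(\bA-S)Dw\big).
\]
Since $\zeta=0$ on $\partial E$, each $D_i\zeta$ has integral zero and is a bounded multiple of a test function for $E$. Hence
\begin{equation}\label{Hstar}
\norm H_*\lesssim\sigma_F+\mu_\bA\norm{D^mw}_{L^2(\frac34E)} .
\end{equation}

Let $m=2$. Fix $\phi\in C_c^\infty(\frac12E)$ with integral one, and let $c_0=\int F\phi$. Then $\norm{F-c_0}_{L^2(E)}\lesssim\mu_F$. The local $W^{2,2}$ estimates \cite[Theorems 9.11 and 9.13]{GT}, with the $L^2$ norm of $w$ lowered to $L^1$ by the usual interpolation, give
\[
\norm{D^2w}_{L^2(\frac34E)}\lesssim s+\mu_F+\abs{c_0}.
\]
On the other hand,
\[
\abs{c_0}=\Big|\int w\,S^{ij}D_{ij}\phi+\int\phi\tr\big((\bA-S)D^2w\big)\Big|\lesssim s+\mu_\bA\norm{D^2w}_{L^2(\frac34E)}.
\]
For small $\varepsilon_0$ we obtain \eqref{cacc}. Now $S^{ij}D_{ij}w=c_0+H$ with $H=F-c_0-\tr((\bA-S)D^2w)$. We have $\int(F-c_0)\zeta=\int F(\zeta-\phi\int\zeta)$, and $\zeta-\phi\int\zeta$ is a bounded multiple of a test function. So \eqref{Hstar} holds again.

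In both cases, \eqref{cacc} and \eqref{Hstar} give $\norm H_*\lesssim\mu_\bA s+e$. By Lemma~\ref{lem-const},
\[
s(\kappa E)\le C(\kappa+\kappa^{-n-m}\varepsilon_0)\,s+C\kappa^{-n-m}e .
\]
We first choose $\kappa=2^{-N}$ small and then $\varepsilon_0$ small to get \eqref{step}.
\end{proof}

Given $x$, we write $E_k$, $s_k$, $p_k$, $e_k$ for $E_k(x)$, $s(E_k)$, $p(E_k)$, $e(E_k)$. Note that
\begin{equation}\label{incl}
B^+(x,2^{-k})\subset E_k,\qquad B^+(x,2^{-k-1})\subset\tfrac34E_k .
\end{equation}
We have $E_{k+1}=\frac12E_k$ except for at most one $k$, the \emph{transition index}, at which $E_k$ is a half ball and $E_{k+1}$ is a ball. For every $k$ we have $E_{k+1}\subset E_k$ and $\cP(E_k)\subset\cP(E_{k+1})$, and the two radii are comparable.

\begin{lemma}\label{lem-iter}
Suppose that \eqref{model} holds in $E_j$ and that $\mu_\bA(E_k)\le\varepsilon_0$ for all $k\ge j$. Then, for $k\ge j$,
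\begin{equation}\label{iter}
\abs{p_{k+1}-p_k}+s_{k+1}\lesssim s_k,\qquad s_k\lesssim2^{-(k-j)/2}s_j+\sum_{i=j}^{k-1}2^{-(k-i)/2}e_i .
\end{equation}
\end{lemma}

\begin{proof}
The preceding observations give $s_{k+1}\lesssim s_k$. Hence $\fint_{E_{k+1}}\abs{P_{E_{k+1}}-P_{E_k}}\lesssim2^{-km}s_k$, which bounds $\abs{p_{k+1}-p_k}$. For the second inequality, pass from $j$ to $k$ in steps of length $N$, using \eqref{step}. At most two steps are exceptional: the one containing the transition and a last incomplete one. For these we use $s_{i+1}\lesssim s_i$.
\end{proof}

\subsection{Proof of Theorems \ref{thm-d} and \ref{thm-nd}}

\begin{proposition}\label{prop}
Suppose that $u\in W^{m,2}(U)$ solves \eqref{model} and vanishes on the flat part of $U$. If $\bA,g\in X_{loc}(U')$, then $u\in C^m(U')$ and $D^mu\in X_{loc}(U')$.
\end{proposition}

\begin{proof}
Let $K'$ be the closure of $tU$ for some $t<1$. Take $j$ so large that Lemma~\ref{lem-iter} applies for all $x\in K'$. We have $e_i\lesssim\alpha_i+\beta_i\abs{p_i}$, where
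\[
\alpha_i=\sup_{x\in K'}(\sigma_g+\mu_\bA\mu_g)(E_i),\qquad\beta_i=\sup_{x\in K'}(\sigma_\bA+\mu_\bA^2)(E_i)
\]
are summable sequences. By \eqref{iter},
\[
\abs{p_k}\le\abs{p_j}+Cs_j+C\sum_{i=j}^{k-1}(\alpha_i+\beta_i\abs{p_i}).
\]
The discrete Gronwall inequality gives
\begin{equation}\label{gron}
\sup_{k\ge j}\abs{p_k}\le C\Big(\abs{p_j}+s_j+\sum_{i\ge j}\alpha_i\Big)\exp\Big(C\sum_{i\ge j}\beta_i\Big).
\end{equation}
Since $\abs{p_j}+s_j\lesssim2^{j(n+m)}\norm u_{L^1(U)}$, the $p_k$ are bounded uniformly in $k$ and $x\in K'$. Using \eqref{iter} again, we see that $\bar s_k=\sup_{x\in K'}s_k$ is summable. By \eqref{cacc} and \eqref{incl}, the sequence $\sup_{x\in K'}\mu_{D^mu}(x,2^{-k-1})$ is square summable.

It remains to prove continuity and to estimate $\sigma_{D^mu}$. Choose $\phi\in C_c^\infty(B^+(0,1))$ with $\int\phi P=P(0)$ for all polynomials $P$ of degree at most two. Set
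\[
u_k(x)=\int u(x+2^{-k}y)\,\phi(y)\,dy,\qquad v_k=u_{k+1}-u_k .
\]
Subtracting such a polynomial from $u$ does not change $v_k$. So \eqref{incl} gives
\[
\abs{D^lv_k}\lesssim2^{k(l-m)}\,\bar s_k\quad\text{on }K',\qquad0\le l\le m+1 .
\]
Hence $u=u_j+\sum_{k\ge j}v_k$ converges in $C^m(K')$.

Let $\psi$ be a test function at $(x,r)$, where $B^+(x,2r)\subset K'$. If $2^kr\le1$, then $\abs{\int\psi D^mv_k}\lesssim2^kr\,\bar s_k$, because $\int\psi=0$. If $2^kr>1$, let $\delta=(2^kr)^{-1/2}$, and form $\psi_k$ from $\psi$ as $u_k$ was formed from $u$. Then
\[
\abs{\psi-\psi_k}\lesssim\delta r^{-n},\qquad\abs{D\psi_k}\lesssim2^k\delta r^{-n},\qquad\abs{\psi_k}\lesssim r^{-n}.
\]
Integrate by parts once in $\int\psi_kD^mv_k$. The boundary term is $O(\delta^2\bar s_k)$, and we find $\abs{\int\psi D^mv_k}\lesssim\delta\bar s_k$. Since $u_j$ is smooth, we conclude that
\[
\sigma_{D^mu}(x,r)\lesssim r+\sum_{k\ge j}\min\big(2^kr,(2^kr)^{-1/2}\big)\,\bar s_k .
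\]
The right-hand side is Dini, and $t<1$ was arbitrary.
\end{proof}

We shall use two standard facts, valid for $\bA\in C(\overline\Omega)$ and $2\le p<\infty$. If $\partial\Omega$ is $C^1$ and $\vec h\in L^p$, then the $W^{1,2}_0$ solution of $\dv(\bA Du)=\dv\vec h$ lies in $W^{1,p}(\Omega)$; see \cite{AQ}. If $\partial\Omega$ is $C^2$, $u\in W^{2,2}\cap W_0^{1,2}$, and $\tr(\bA D^2u)\in L^p$, then $u\in W^{2,p}(\Omega)$; see \cite[Theorem 9.15]{GT}. The lower order terms are removed as in \cite{DEK}.

\begin{proof}[Proof of Theorem~\ref{thm-d}]
Let $v$ be the Newtonian potential of $(f-\vec c\cdot Du-du)\chi_\Omega$. Then
\[
\dv(\bA Du)=\dv\vec g',\qquad\vec g'=\vec g-u\vec b+Dv .
\]
If $u\in W^{1,p}$ with $p\ge2$, then $\vec g'\in L^{p_1}$ for every finite $p_1$ with $\frac1{p_1}\ge\frac1p-(\frac1n-\frac1q)$. By the first fact and iteration, $u\in W^{1,p}(\Omega)$ for all $p<\infty$. Thus $u$ and $Dv$ are H\"older continuous, and $\vec g'\in X(\Omega)$ by Lemma~\ref{lem-X}. By Lemma~\ref{lem-flat} and \eqref{prod}, the transformed coefficients and data \eqref{transf} lie in $X_{loc}(U')$. Proposition~\ref{prop} gives $D\tilde u\in X_{loc}(U')$. Since $(Du)\circ\Psi=(D\Psi)^{-\mathsf T}D\tilde u$, the same two results show that $Du\in X(\Omega)$.
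\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nd}]
By the second fact and iteration, $u\in W^{2,p}(\Omega)$ for all $p<\infty$. So $Du$ is H\"older continuous and $g'=g-\vec b\cdot Du-cu\in X(\Omega)$. In a chart,
\[
\big((a^{kl}D_k\Phi^iD_l\Phi^j)\circ\Psi\big)D_{ij}\tilde u=g'\circ\Psi-\big((a^{kl}D_{kl}\Phi^i)\circ\Psi\big)D_i\tilde u .
\]
By Lemma~\ref{lem-flat} and \eqref{prod}, the coefficients and the right-hand side are in $X_{loc}(U')$. Proposition~\ref{prop} gives $D^2\tilde u\in X_{loc}(U')$. The chain rule, \eqref{prod}, and Lemma~\ref{lem-flat} give $D^2u\in X(\Omega)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-iff}}
We take $m=1$, work in one chart, and write $\bA$ and $u$ for $\tilde\bA$ and $u_{\vec g}\circ\Psi$. We keep the distinction between $\vec g$ and $\tilde{\vec g}$. By Lemma~\ref{lem-flat}, \eqref{prod}, and \eqref{comp1},
\[
\delta_j:=\sup_{x\in K}\Big(\sum_{k\ge j}\mu_\bA(E_k)^2\Big)^{1/2}\to0\quad\text{as }j\to\infty .
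\]
For $x\in K$, put
\[
\Theta_j=s_j+\Big(\sum_{k\ge j}\mu_{\tilde{\vec g}}(E_k)^2\Big)^{1/2}+\sum_{k\ge j}\Big|\int\tilde{\vec g}\cdot DZ_{E_k}\Big| .
\]
Here and below, expressions involving $Z_E$ are read component by component.

The kernel $\Gamma^S_E$ takes values in $V_E$, is homogeneous of degree $1-n$ about $z$, and is smooth in $(S,y)$ for $y\ne z$. So $Z_E$ is smooth, vanishes on $\partial E$ and in $E\setminus\frac34E$, and satisfies $\abs{D^lZ_E}\lesssim\rho^{1-n-l}$. In particular,
\begin{equation}\label{Rbd}
\norm{R(E)}\lesssim\sigma_\bA(E)\lesssim\mu_\bA(E).
\end{equation}
Moreover, $\int\tilde{\vec g}\cdot DZ_E=\int_\Omega\vec g\cdot D(Z_E\circ\Phi)$, and any constant may be subtracted from $\vec g$ in the last integral. Together with \eqref{prod}, \eqref{muom}, and \eqref{comp1}, this gives
\begin{equation}\label{data}
\begin{gathered}
\Big|\int\tilde{\vec g}\cdot DZ_{E_k}\Big|\lesssim\omega_{\vec g}(C2^{-k}),\\
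\mu_{\tilde{\vec g}}(E_k)^2\lesssim\norm{\vec g}_\infty\,\omega_{\vec g}(C2^{-k})+\norm{\vec g}_\infty^2\,\mu_{D\Psi}(2^{2-k})^2 .
\end{gathered}
\end{equation}
If $\vec g$ is constant on $\Psi(E_k)$, the terms containing $\omega_{\vec g}$ can be omitted. For $\vec g\in\mathrm{DMO}$, it follows that $\Theta_j-s_j\to0$ uniformly on $K$.

The next lemma says that the approximate gradients follow the transfer matrices up to a summable error.

\begin{lemma}\label{lem-dyn}
Let $x\in K$, $j\ge k_*$, and $\delta_j\le\varepsilon_0$. There are vectors $\pi_k\in V_{E_k}$, not depending on $j$, such that $\abs{\pi_k-p_k}\lesssim s_k$ and such that $\epsilon_k=\pi_{k+1}-T(E_k)\pi_k$ satisfies, for all $k\ge j$,
\begin{equation}\label{err}
\max_{j\le i\le k}s_i+\sum_{i=j}^k\abs{\epsilon_i}\le C\Big(\Theta_j+\delta_j\max_{j\le i\le k}\abs{p_i}\Big).
\end{equation}
The constants do not depend on $\vec g$.
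\end{lemma}

\begin{proof}
For a cell $E$ and a constant elliptic matrix $S$, define
\[
\pi^S_E(u)=-\int_{E\setminus\frac12E}u\,S^{ij}D_{ij}(\eta_E\Gamma^S_E)\ \in V_E .
\]
For $P\in\cP(E)$ and $x_0\in\frac14E$, Green's formula gives
\[
P(x_0)=-\int_{E\setminus\frac12E}P\,S^{ij}D_{ij}\big(\eta_EG^S(x_0,\cdot)\big).
\]
Differentiating and letting $x_0\to z$, we get $\pi_E^S(P)=DP$ for every $S$. Applying $\pi_E^S$ to $u-P_E$, we therefore obtain
\begin{equation}\label{pi}
\abs{\pi^S_E(u)-p(E)}\lesssim s(E),\qquad\abs{\pi^S_E(u)-\pi^{S'}_E(u)}\lesssim\abs{S-S'}\,s(E).
\end{equation}
Let $S_k=\fint_{E_k}\bA$ and $\pi_k=\pi^{S_k}_{E_k}(u)$. Note that $\abs{S_{k+1}-S_k}\lesssim\mu_\bA(E_k)$.

Suppose that $k$ is not the transition index, and write $Z=Z_{E_k}$. Integration by parts and the equation give
\begin{align*}
\pi^{S_k}_{E_{k+1}}(u)-\pi_k&=\int_{E_k}u\,S_k^{ij}D_{ij}Z=\int_{E_k}(\bA-S_k)Du\cdot DZ-\int_{E_k}\tilde{\vec g}\cdot DZ\\
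&=R(E_k)p_k+\int_{E_k}(\bA-S_k)(Du-p_k)\cdot DZ-\int_{E_k}\tilde{\vec g}\cdot DZ .
\end{align*}
By \eqref{cacc}, \eqref{Rbd}, and \eqref{pi},
\[
\abs{\epsilon_k}\lesssim\mu_\bA(E_k)\big(s_k+\mu_{\tilde{\vec g}}(E_k)+\mu_\bA(E_k)\abs{p_k}\big)+\Big|\int\tilde{\vec g}\cdot DZ\Big| .
\]
At the transition index, \eqref{iter}, \eqref{Rbd}, and \eqref{pi} give $\abs{\epsilon_k}\lesssim s_k+\mu_\bA(E_k)\abs{p_k}$. Finally,
\begin{equation}\label{crude}
e_i\lesssim\mu_{\tilde{\vec g}}(E_i)+\mu_\bA(E_i)\abs{p_i}.
\end{equation}
So \eqref{iter} and Young's inequality bound $(\sum_{i=j}^ks_i^2)^{1/2}$ by the right-hand side of \eqref{err}. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The definition of $\epsilon_k$ implies
\begin{equation}\label{duh}
\pi_k=M_{k,j}\pi_j+\sum_{i=j}^{k-1}M_{k,i+1}\epsilon_i .
\end{equation}

\smallskip\noindent\emph{Sufficiency.}
Assume \eqref{stab}, and let $\vec g\in\mathrm{DMO}$. By \eqref{duh} and \eqref{err},
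\[
\max_{j\le i\le k}\abs{p_i}\le C\Big(\abs{p_j}+\Theta_j+\delta_j\max_{j\le i\le k}\abs{p_i}\Big),
\]
with $C$ independent of $j$. Fix $j$ so large that $C\delta_j\le\frac12$. Then $p_k$ is bounded uniformly in $k$ and $x\in K$. By \eqref{crude} and \eqref{iter}, $s_k\to0$ uniformly on $K$. Let $q_k(x)$ be the mean of $Du$ over $B^+(x,2^{-k-1})$. The functions $q_k$ are continuous and tend to $Du$ a.e. By \eqref{cacc} and \eqref{incl}, $q_k-\pi_k\to0$ uniformly. Hence $Du$ is bounded on $K$.

Assume also the convergence condition in (ii). Since $\Theta_l\to0$ uniformly, \eqref{err} with $l$ in place of $j$ shows that $\sum_{i\ge l}\abs{\epsilon_i}\to0$ uniformly as $l\to\infty$. In \eqref{duh}, the terms with $i\ge l$ thus have a uniformly small sum, and each of the finitely many other terms converges uniformly as $k\to\infty$. Therefore $\pi_k$, and with it $q_k$, converges uniformly. So $Du$ is continuous on $K$.

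\smallskip\noindent\emph{Necessity.}
The space DMO is a Banach space under the norm $\norm{\vec g}_\infty+\int_0^1\omega_{\vec g}(r)\,dr/r$. Suppose that every $Du_{\vec g}$ is bounded. By the closed graph theorem, $\vec g\mapsto Du_{\vec g}$ is bounded from DMO to $L^\infty(\Omega)$.

We construct data that produce a prescribed gradient at a prescribed scale. Let $x\in K$, let $E=E_j(x)$ have center $z$, and let $\xi\in V_E$ with $\abs\xi\le1$. The function $\psi(y)=\eta_{2E}(y)\,\xi\cdot(y-z)$ belongs to $W^{1,2}_0(2E)$. Define $\vec g$ by
\[
\vec g\circ\Psi=Q(z)^{-1}S_jD\psi\ \text{ in }2E,\qquad\vec g=0\ \text{ elsewhere in }\Omega .
\]
Then $\vec g$ is bounded, has Lipschitz constant $O(2^j)$, and is supported in a ball of radius $O(2^{-j})$. So $\omega_{\vec g}(r)\lesssim\min(2^jr,(2^jr)^{-n})$, and the DMO norm of $\vec g$ is bounded independently of $x$, $j$, $\xi$. By Poincar\'e's inequality, the corresponding solution satisfies
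\[
\abs{p_k}+s_k+\abs{\pi_k}\lesssim\norm{Du}_\infty\lesssim1 .
\]
The energy estimate for $u_{\vec g}-\psi\circ\Phi\in W^{1,2}_0(\Omega)$ gives
\[
\fint_E\abs{Du-\xi}^2\lesssim\fint_{2E}\abs{QQ(z)^{-1}S_j-\bA}^2 .
\]
The right-hand side tends to zero as $j\to\infty$, uniformly in $x$. By Poincar\'e's inequality, so does $s_j+\abs{\pi_j-\xi}$. Since $\vec g$ is constant on $\Psi(E)$, \eqref{data} shows that $\Theta_j\to0$ as well. By \eqref{err}, there is $j_1$ such that for all $j\ge j_1$ and all $x$, $\xi$,
\begin{equation}\label{half}
\abs{\pi_j-\xi}+\sum_{i\ge j}\abs{\epsilon_i}\le\tfrac12 .
\end{equation}
Rewrite \eqref{duh} as
\begin{equation}\label{duh2}
M_{k,j}\xi=\pi_k-M_{k,j}(\pi_j-\xi)-\sum_{i=j}^{k-1}M_{k,i+1}\epsilon_i .
\end{equation}
Since $M_{k,j}=M_{k,j}\Pi_E$ for $k>j$, taking the supremum over $\xi$ yields
\[
\norm{M_{k,j}(x)}\le C+\tfrac12\max_{j\le i\le k}\norm{M_{k,i}(x)},\qquad j_1\le j\le k .
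\]
Maximizing over $j$, we get $\norm{M_{k,j}(x)}\le2C$ for $k\ge j\ge j_1$. Each of the finitely many earlier factors is bounded by \eqref{Rbd}, so \eqref{stab} follows.

Now suppose that every $u_{\vec g}$ is in $C^1(\overline\Omega)$, and set
\[
\lambda_j=\limsup_{k,k'\to\infty}\ \sup_{x\in K}\norm{M_{k,j}(x)-M_{k',j}(x)} .
\]
This sequence is bounded by \eqref{stab}. Fix $j\ge j_1$. As $x$ and $\xi$ vary, the fields $\vec g$ above stay bounded in the Lipschitz norm, so they form a precompact subset of DMO. The gradients of the corresponding solutions are therefore equicontinuous. Comparing $u$ with its Taylor polynomial at the center of $E_k$, we find that $s_k\to0$ and $\pi_k\to Du(x)$, uniformly in $x$ and $\xi$. By \eqref{data} and \eqref{err}, $\sum_{i\ge l}\abs{\epsilon_i}\le t_l$, where $t_l$ does not depend on $x$ and $\xi$, and $t_l\to0$.

Subtract \eqref{duh2} for $k'$ from \eqref{duh2} for $k$, split the sums at $i=l$, and use \eqref{half}. This gives
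\[
\lambda_j\le\tfrac12\max_{j\le i\le l}\lambda_i+Ct_l .
\]
Letting $l\to\infty$ and taking the supremum over $j\ge j_1$, we conclude that $\lambda_j=0$ for $j\ge j_1$. For $j<j_1$ we use $M_{k,j}=M_{k,j_1}M_{j_1,j}$. The theorem is proved.\qed

\begin{remark}\label{rmk-range}
Suppose that $\sigma_{\tilde\bA}$ is Dini in a chart. Since $M_{k+1,j}=(I+R(E_k))M_{k,j}$ for $k>j$, \eqref{Rbd} shows that the products are bounded and converge uniformly. By \eqref{prod} and \eqref{comp2}, this applies in a large ball to the irregular coefficients of Theorem~\ref{thm-sharp}(ii). Also, a bounded function is the divergence of a H\"older continuous field. Hence, for each $\varrho$ as in that theorem that is not square Dini, the criterion of Theorem~\ref{thm-iff} fails for some $\bA$ with modulus of continuity $O(\varrho)$. We do not obtain a characterization outside the square Dini range.
\end{remark}

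\section{Weak type-$(1,1)$ estimates}\label{sec3}

The proof in \cite{DEK} uses the modulus of continuity of the gradients of adjoint solutions, and this is the source of the logarithmic hypotheses. We use only their boundedness. The argument follows the kernel-free approach of Blunck and Kunstmann \cite{BK} and Hofmann and Martell \cite{HM}, with local Dirichlet problems in place of a semigroup.

\begin{lemma}\label{lem-lip}
Under the hypotheses of Theorem~\ref{thm-weak}, let $B$ be a ball of radius $r\le\sqrt n\,\abs\Omega^{1/n}$. If $h\in W^{1,2}_0(\Omega)$ satisfies $\dv(\bA^{\mathsf T}Dh)=0$ in $\Omega\cap2B$, then
\[
\norm{Dh}_{L^\infty(\Omega\cap B)}\le C(\bA,\Omega)\,r^{-n/2}\norm{Dh}_{L^2(\Omega\cap2B)} .
\]
\end{lemma}

\begin{proof}
Write a point of $\Omega\cap B$ as $\Psi(x)$ with $x\in K$. Choose $j\ge k_*$, with $2^{-j}$ comparable to $r$, so that $\Psi(E_j(x))\subset2B$ and Lemma~\ref{lem-iter} applies to $\tilde h=h\circ\Psi$. By Proposition~\ref{prop}, $\tilde h$ is $C^1$ near $x$, so $p_k\to D\tilde h(x)$. Then \eqref{gron} and Poincar\'e's inequality give $\abs{D\tilde h(x)}\lesssim\abs{p_j}+s_j\lesssim\fint_{E_j}\abs{D\tilde h}$.
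\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weak}]
We may assume that $t>\norm{\vec f}_{L^1}/\abs\Omega$. Extend all functions by zero. Let $Q_l$ be the maximal dyadic cubes of $\bR^n$ with $\fint_{Q_l}\abs{\vec f}>t$. Then
\[
\sum_l\abs{Q_l}\le t^{-1}\norm{\vec f}_{L^1}<\abs\Omega .
\]
Let $\vec f_l=\vec f\chi_{Q_l}$ and $\vec f_0=\vec f-\sum_{l\ge1}\vec f_l$, so that $\norm{\vec f_l}_{L^1}\le2^nt\abs{Q_l}$ and $\abs{\vec f_0}\le t$. Let $B_l$ be the ball concentric with $Q_l$ of radius $\diam Q_l$, and let $\Omega_l=\Omega\cap2B_l$. Let $w_l\in W^{1,2}_0(\Omega_l)$ solve $\dv(\bA Dw_l)=\dv\vec f_l$ in $\Omega_l$.

Given $v\in W^{1,2}_0(\Omega)$, let $h_l\in v+W^{1,2}_0(\Omega_l)$ solve $\dv(\bA^{\mathsf T}Dh_l)=0$ in $\Omega_l$. Then $\norm{Dh_l}_{L^2(\Omega_l)}\lesssim\norm{Dv}_{L^2(\Omega_l)}$, and
\[
\int\bA Dw_l\cdot Dv=\int\bA Dw_l\cdot D(v-h_l)=\int\vec f_l\cdot D(v-h_l).
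\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By Lemma~\ref{lem-lip},
\begin{align*}
\Big|\int(\vec f_l-\bA Dw_l)\cdot Dv\Big|=\Big|\int\vec f_l\cdot Dh_l\Big|
&\lesssim t\abs{Q_l}\Big(\fint_{2B_l}\abs{Dv}^2\Big)^{1/2}\\
&\lesssim t\int_{Q_l}\big(\mathcal M\abs{Dv}^2\big)^{1/2}.
\end{align*}
By Kolmogorov's inequality, the sum of these terms is at most
\[
Ct\Big(\sum_l\abs{Q_l}\Big)^{1/2}\norm{Dv}_{L^2}\le C\big(t\norm{\vec f}_{L^1}\big)^{1/2}\norm{Dv}_{L^2}.
\]
The last quantity also bounds $\abs{\int\vec f_0\cdot Dv}$.

Let $u_k\in W^{1,2}_0(\Omega)$ be the solution with datum $\vec f_0+\dots+\vec f_k$, and take $v=u_k-w_1-\dots-w_k$. The preceding bounds and ellipticity give $\norm{Dv}_{L^2}^2\lesssim t\norm{\vec f}_{L^1}$. Outside $O=\bigcup_l2B_l$ we have $Dv=Du_k$ a.e., and $Du_k\to Du$ in $L^2(\Omega)$. Hence
\[
\int_{\Omega\setminus O}\abs{Du}^2\lesssim t\norm{\vec f}_{L^1}.
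\]
Since $\abs O\lesssim t^{-1}\norm{\vec f}_{L^1}$, Chebyshev's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec4}

If the series in (i) converges, or if $\varrho$ in (ii) is square Dini, then $\bA\in X(B)$ for every ball $B$ by Lemma~\ref{lem-LP}. By Theorem~\ref{thm-d}, such an $\bA$ is not irregular. It remains to construct examples.

We begin in the plane, with polar coordinates $(r,\theta)$ and $t=\ln r$. Away from the origin, $\dv(\bA Du)=0$ is the divergence form equation in $(t,\theta)$ whose matrix is that of $\bA$ in the frame $(\vec e_r,\vec e_\theta)$. In both constructions below, $\bA=I$ for $r\ge1$, and there is a solution in $\bR^2\setminus\{0\}$ of the form
\begin{equation}\label{ansatz}
u=w(t)\cos(\theta-\varphi(t)),\qquad w(t)=\exp\int_0^tq,
\end{equation}
where
\begin{equation}\label{qcond}
\tfrac12\le q\le1,\qquad\abs{\varphi'}\le\tfrac12,\qquad\int_{-\infty}^0(1-q)\,dt=\infty .
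\end{equation}
Then $\abs u+r\abs{Du}\lesssim r^{1/2}$ for $r<1$. So $u\in W^{1,2}_{loc}(\bR^2)$, and a cutoff argument shows that $u$ is a weak solution across the origin. Since $w/r\to\infty$ as $r\to0$, $Du$ is unbounded.

For general $n$, extend $\bA$ by an identity block, independently of $x''=(x^3,\dots,x^n)$. This preserves all the bounds on $\bA$ proved below. Multiply $u$ by cutoffs $\zeta_1(x^1,x^2)\zeta_2(x'')$, where $\zeta_1=1$ for $r\le2$. The product $\hat u$ has $\dv(\bA D\hat u)\in L^\infty$, so $\bA$ is irregular.

\subsection{Failure of the Dini condition on $\sigma_\bA$}
This example is of the classical type used in \cite{JMV,MM3}. Suppose that $\sum\ell_j=\infty$, and let $c_j=\ell_j/(\ell_0+\dots+\ell_j)$. By the Abel--Dini theorem, $\sum c_j=\infty$ and $\sum c_j^2<\infty$. Take a nonzero $\chi\in C_c^\infty((\frac12,1))$ with $0\le\chi\le1$, and set
\[
q=1-\tfrac12\sum_{j\ge0}c_j\chi(2^jr),\qquad\bA=q^{-1}\,\vec e_r\otimes\vec e_r+q\,\vec e_\theta\otimes\vec e_\theta .
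\]
Since $(w'/q)'=qw$, the function \eqref{ansatz} with $\varphi=0$ is a solution, and \eqref{qcond} holds. We have $\bA=I+\sum\bA_j$, where $\bA_j$ is supported in $B(0,2^{-j})$ and $\abs{\bA_j}+2^{-j}\abs{D\bA_j}\lesssim c_j$. Using the gradient bound for $i>j$ and the size of the support for $i\le j$, we get
\[
\norm{\Delta_i\bA_j}_\infty+\mu_{\bA_j}(2^{-i})\lesssim2^{-\abs{i-j}}c_j .
\]
Hence $\norm{\Delta_i\bA}_\infty\lesssim\ell_i$, and $\mu_\bA$ is square Dini.

\subsection{Failure of the square Dini condition on $\mu_\bA$}
Let $c_j\ge0$, $j\ge1$, satisfy
\begin{equation}\label{cj}
\sum_jc_j\le\tfrac12,\qquad\sum_jjc_j^2=\infty .
\end{equation}
Regard $\eta$ as a function of $r$, put $\eta_j(r)=\eta(r)(1-\eta(2^jr))$, and define
\[
\tau=\sum_{j\ge1}c_j\eta_j(r)\cos(2^{j+1}\pi r),\qquad\bA=I+\tau\,(\vec e_r\otimes\vec e_\theta+\vec e_\theta\otimes\vec e_r).
\]
Take $\varphi(t)=\int_0^t\tau(e^{t'})\,dt'$ in \eqref{ansatz}. The components of the flux are
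\begin{align*}
u_t+\tau u_\theta&=w'\cos(\theta-\varphi),\\
\tau u_t+u_\theta&=\tau w'\cos(\theta-\varphi)-(1-\tau^2)\,w\sin(\theta-\varphi).
\end{align*}
So $u$ is a solution if $w''=(1-\tau^2)w$, that is, if
\[
q'=1-\tau^2-q^2 .
\]
Since $\abs\tau\le\frac12$, the interval $[\frac12,1]$ is forward invariant for this equation. A subsequence of the solutions with $q(-k)=1$ therefore converges, as $k\to\infty$, to a solution $q:\bR\to[\frac12,1]$. It satisfies
\[
1-q\ge\tfrac12(1-q^2)=\tfrac12(q'+\tau^2).
\]
On $[2^{-k-1},2^{-k}]$, $k\ge1$, we have $\eta_j=0$ for $j<k$ and $\eta_j=1$ for $j>k$. The cosines with $j>k$ are orthogonal on this interval. Hence
\[
\int_{2^{-k-1}}^{2^{-k}}\tau^2\,\frac{dr}r\ge\tfrac18\sum_{j>k}c_j^2-c_k^2 .
\]
Summing over $k$ and using \eqref{cj}, we obtain \eqref{qcond}.

Write $\bA=I+\sum\bA_j$ according to the terms of $\tau$. Then $\abs{\bA_j}+2^{-j}\abs{D\bA_j}\lesssim c_j$, so $\norm{\Delta_i\bA_j}_\infty\lesssim2^{j-i}c_j$ for $i\ge j$. For $i<j$, let $\mathsf k_i$ be the kernel of $\Delta_i$. Integrating the cosine by parts in $r$ and using $\abs{\eta_j'}\lesssim1/r$, we find
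\[
\abs{\Delta_i\bA_j(x)}\lesssim2^{-j}c_j\int_{\bR^2}\Big(\abs{D\mathsf k_i(x-y)}+\frac{\abs{\mathsf k_i(x-y)}}{\abs y}\Big)dy\lesssim2^{i-j}c_j .
\]
Thus
\begin{equation}\label{Abd}
\begin{gathered}
\norm{\Delta_i(\bA-I)}_\infty\lesssim\sum_j2^{-\abs{i-j}}c_j,\\
\abs{\bA(x)-\bA(y)}\lesssim\sum_jc_j\min(1,2^j\abs{x-y}).
\end{gathered}
\end{equation}
In particular, $\bA\in B^0_{\infty,1}$. If $\sum\ell_j<\infty$ and $\sum j\ell_j^2=\infty$, we take $c_j$ to be a small multiple of $\ell_j$. This completes the proof of (i).

For (ii), normalize $\varrho(\frac12)=\frac12$. For $l\ge1$, let $j_l$ be the largest $j$ with $\varrho(2^{-j})\ge2^{-l}$. Since $\varrho(r/2)\ge\varrho(r)/\sqrt2$, the $j_l$ are strictly increasing. Put $c_{j_l}=2^{-l-1}$, and $c_j=0$ for all other $j$. Then \eqref{cj} holds, because
\[
\infty=\sum_{j\ge1}\varrho(2^{-j})^2\lesssim\sum_l4^{-l}j_l .
\]
Let $r=\abs{x-y}\le1$ in \eqref{Abd}. The terms with $2^{-l}\le\varrho(r)$ add up to $O(\varrho(r))$. For the other terms, $2^{j_l}r<1$ and
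\[
2^{-l}2^{j_l}r\le\varrho(2^{-j_l})\,2^{j_l}r\le\varrho(r)\,(2^{j_l}r)^{1/2},
\]
so their sum is $O(\varrho(r))$ as well. This proves (ii).\qed

\section{Appendix}

The following comparison is standard; we include a proof.

\begin{lemma}\label{lem-LP}
Let $g\in L^\infty(\bR^n)$ and $g_j=\norm{\Delta_jg}_\infty$. If the moduli are computed in a bounded Lipschitz domain or in $\bR^n$, then for $k\ge0$,
\[
\sigma_g(2^{-k})\lesssim\sum_j2^{-\abs{j-k}/2}g_j,\qquad
\mu_g(2^{-k})\lesssim\sum_{j\le k}2^{j-k}g_j+\Big(\sum_{j>k}g_j^2\Big)^{1/2}.
\]
In particular, $g\in X(\Omega)$ if $\sum_j(g_j+jg_j^2)<\infty$. In $\bR^n$ we also have $g_j\lesssim\sigma_g(2^{-j})$ for $j\ge1$.
\end{lemma}

\begin{proof}
The terms with $j\le k$ are handled by $\abs{D\Delta_jg}\lesssim2^jg_j$. Let $j>k$. The zero extension of a test function $\psi$ at scale $2^{-k}$ satisfies $\norm{\psi(\cdot+h)-\psi}_{L^1}\lesssim(2^k\abs h)^{1/2}$. Write $\Delta_j=\tilde\Delta_j\Delta_j$, where $\tilde\Delta_j$ has an even Schwartz kernel of integral zero at scale $2^{-j}$. Then
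\[
\Big|\int\psi\,\Delta_jg\Big|\le\norm{\tilde\Delta_j\psi}_{L^1}\,g_j\lesssim2^{(k-j)/2}g_j .
\]
This proves the first estimate. For the second, take a Schwartz function $\phi$ with $\abs\phi\ge1$ on the unit ball and with compactly supported Fourier transform. The functions $\phi(2^k(\cdot-x))\Delta_jg$, $j>k$, have boundedly overlapping spectra, and Plancherel's theorem applies.

Finally, for $j\ge1$ the kernel of $\Delta_j$ is the divergence of a Schwartz field at scale $2^{-j}$. Cutting this field with a partition of unity at that scale writes the kernel as a combination of test functions with rapidly decreasing coefficients.
\end{proof}

\begin{remark}\label{rmk-lac}
For the function \eqref{lac} we have $\norm{\Delta_jh_\alpha}_\infty\lesssim(1+j)^{-\alpha}$, so $h_\alpha\in X(\Omega)$ for all $\alpha>1$. On any axis-parallel cube of side $2^{1-k}\pi$, the sum of the terms with $j\ge k$ has mean zero. By the equivalence of norms for lacunary series \cite[Ch.~V, \S8]{Zy}, its $L^1$ average is comparable to $k^{1/2-\alpha}$. The sum of the remaining terms oscillates by $O(k^{-\alpha})$. So for large $k$ the mean oscillation of $h_\alpha$ on every such cube is comparable to $k^{1/2-\alpha}$. Also, $h_\alpha(0)-h_\alpha$ is a sum of nonnegative terms, and its mean over such a cube is at least $\sum_{j\ge k}j^{-\alpha}$. Hence, when $\alpha\le3/2$, $h_\alpha$ is neither locally in DMO nor square Dini continuous at the origin.
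\end{remark}

\end{document}
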